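\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.77]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}_\lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Sharp and Adaptive Bayesian Inference for Stochastic\\ Reaction-Diffusion Equations with Rough Reaction Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian recovery of the reaction function of a semi-linear stochastic heat equation on a growing domain. Gaussian wavelet priors are shown to attain the exact minimax contraction rates, in $L^2$ and in the supremum norm, for every smoothness $\beta>0$. Hierarchical priors attain these rates without knowledge of $\beta$. The Bernstein--von Mises theorem holds in $H^{-\rho}$ on the whole admissible range $\rho>1/2$. The reaction function need not be compactly supported, and the Allen--Cahn equation is covered. Previous results required $\beta\ge3$, compact support and $\rho>3/2$, and lost a logarithm in $L^2$. The main tool is a sub-Gaussian inequality for space-time averages of the solution that needs no derivative of the reaction function.
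\end{abstract}

\section{Introduction}

Let $T>0$ be fixed, let $\Lambda$ be an interval of length $\lambda\ge1$, and let $X$ solve
\begin{equation}\label{eq:spde}
\mathrm{d}X_t(y)=\Delta X_t(y)\D t+f(X_t(y))\D t+\mathrm{d}W_t(y),\qquad 0\le t\le T,\ y\in\Lambda .
\end{equation}
Here $\Delta$ is the Neumann Laplacian, $W$ is a cylindrical Wiener process on $L^2(\Lambda)$, and $X_0$ is deterministic and continuous. One trajectory is observed, and the aim is to recover the true reaction function $f_0$ on a compact interval $\Xi$ as $\lambda\to\infty$.

Nonparametric estimation of $f_0$ was studied by Hildebrandt and Trabs \cite{HT} for $T\to\infty$. For fixed $T$, Gaudlitz \cite{G} obtained pointwise rates for Lipschitz functions of smoothness $1\le\beta\le2$. The closest work is that of Altmeyer and Gaudlitz \cite{AG}, whose model and Gaussian prior we use. They assume that $f_0\in C^\beta(\R)$ with $\beta\ge3$ and that $f_0$ vanishes outside $\Xi$. They prove posterior contraction in $L^2$ at the rate $\lambda^{-\beta/(2\beta+1)}\log\lambda$ (their Theorem 2.4) and a Bernstein--von Mises theorem in $H^{-\rho}(\Xi)$ for $\rho>3/2$ (their Theorem 2.9). Three derivatives are needed for their concentration inequality, which rests on Malliavin estimates for the density of $X_t(y)$.

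In this paper $f_0$ may be any square-integrable function on a compact set. Outside that set it may be bounded and measurable, Lipschitz, or a dissipative polynomial. We prove the following.
\begin{enumerate}[(i)]
\item For every $\beta>0$ the posterior contracts at the rate $\lambda^{-\beta/(2\beta+1)}$ in $L^2(\Xi)$ and, with the appropriate cut-off, at the rate $(\log\lambda/\lambda)^{\beta/(2\beta+1)}$ in $L^\infty(\Xi)$. Both rates are minimax.
\item Each rate is also attained, with no extra logarithm, by a prior that does not depend on $\beta$.
\item The Bernstein--von Mises theorem holds in $H^{-\rho}(\Xi)$ for all $\rho>1/2$, with no smoothness of $f_0$. The posterior mean is efficient for every $\beta>0$. The limit law does not live on $H^{-1/2}(\Xi)$.
\end{enumerate}

As for scalar diffusions \cite{PSZ}, the quadratic part of the log-likelihood is a weighted $L^2$-norm. The weight is the occupation density $L_\lambda$, defined by
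\begin{equation}\label{eq:occ}
\A(g):=\frac1\lambda\int_0^T\!\!\int_\Lambda g(X_t(y))\D y\D t=\int_\R g(x)L_\lambda(x)\D x .
\end{equation}
We show that $L_\lambda$ is within $\lambda^{-1/2+o(1)}$ of its mean in a H\"older norm on $\Xi$. The random geometry of the likelihood is then controlled on all of $L^2(\Xi)$ at once.

Like \cite{CKNP,G,AG}, we approach the concentration of $\A(g)$ through the Clark--Ocone formula. The difficulty is that the Malliavin derivative of $X$ involves $f'$. On a fixed interval, Nilssen \cite{N} bounded this derivative in terms of $\norm{f}_\infty$ by the Feynman--Kac formula and a Girsanov transformation. That transformation costs a factor exponential in $\lambda$. We keep the Feynman--Kac formula and replace the change of measure by a scalar It\^o formula and a dyadic martingale decomposition. The resulting estimate is of Davie's type \cite{D}. The decomposition is the one behind stochastic sewing \cite{L}, which was applied to heat equations with singular drift in \cite{ABLM}. Unbounded reaction functions are reached by an entropy argument and a tail bound of the kind proved by Moinat and Weber \cite{MW}.

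Section \ref{sec:main} states the results. The concentration inequality is proved in Section \ref{sec:conc}, and the results for Gaussian priors in Section \ref{sec:stat}. Appendix \ref{app:stat} treats the adaptive priors, and Appendix \ref{app:prob} the occupation density.

\section{Main results}\label{sec:main}

\subsection{Basic notation}

We write $\Lambda=\lambda\bar\Lambda$ for a compact interval $\bar\Lambda$ of length one. The symbols $\norm{\cdot}_q$ and $\ip\cdot\cdot$ refer to $L^q(\Xi)$ and $L^2(\Xi)$, and functions on $\Xi$ are extended by zero. The norm $\norm{\cdot}_{\rm Lip}$ is the sum of the supremum and the Lipschitz constant on $\R$. Constants $c,C>0$, and those hidden in $\lesssim$ and $\sim$, may change from line to line and never depend on $\lambda$.

Let $\varphi_v$ be the $N(0,v)$ density. For functions on $\R$ and $\kappa>0$ set
\[
\norm{g}_{\rm ul}:=\sup_x\norm{g}_{L^2([x,x+1])},\qquad
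\norm{g}_{-\kappa}:=\sup_{0<v\le1}v^{\kappa/2}\norm{\varphi_v*g}_{L^\infty(\R)} .
\]
H\"older's inequality on unit intervals and the identity $\varphi_v=\varphi_{v/2}*\varphi_{v/2}$ give
\begin{equation}\label{eq:norms}
\norm{g}_{-1}\le\norm{g}_{L^1(\R)},\quad
\norm{g}_{-1/2}\lesssim\norm{g}_{\rm ul},\quad
\norm{g^2}_{-1}\lesssim\norm{g}_{\rm ul}^2,\quad
\norm{g'}_{-\kappa-1}\lesssim\norm{g}_{-\kappa}.
\end{equation}
The Neumann heat semigroup on $\Lambda$ is denoted by $S_t$ and its kernel by $G_t$. This is a symmetric Markov kernel. By the method of images, $G_t(y,y)\sim t^{-1/2}$ uniformly in $y\in\Lambda$, $t\le2T$ and $\lambda\ge1$.

\subsection{SPDE and likelihood}

\begin{assumption}\label{ass}
Let $K,m\ge1$ be fixed and $\sup_y|X_0(y)|\le K$. The parameter set $\Theta$ consists of the Borel functions $f=u+w$ such that
\begin{enumerate}[(a)]
\item $\norm{u}_{L^2([-K,K])}\le K$, and $|u(x)|\le K$ for $|x|>K$;
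\item $w$ is locally Lipschitz, $|w(0)|\le K$, and $-K(1+|x|^{m-1})\le w'(x)\le K-|x|^{m-1}/K$ a.e.
\end{enumerate}
\end{assumption}

For $m=1$ and large $K$, any given Lipschitz function $w$ is allowed. For odd $m\ge3$, so is any polynomial of degree $m$ with negative leading coefficient. None of our priors uses $K$ or $m$.

Let $\P_0$ be the law on $C([0,T]\times\Lambda)$ of the solution with $f=0$. Let $(\mathcal F_t)$ be the augmented canonical filtration and $W^0$ the driving noise under $\P_0$, so that $\mathrm dW^0_t=\mathrm dX_t-\Delta X_t\D t$ weakly. For $f\in L^2_{\rm loc}(\R)$ put
\[
\ell(f):=\int_0^T\ip{f(X_t)}{\mathrm dW^0_t}_{L^2(\Lambda)}-\frac\lambda2\A(f^2),\qquad \mathrm d\P_f:=e^{\ell(f)}\D\P_0 .
\]
This is well defined, because under $\P_0$ the paths are bounded and $X_t(y)$ has a density bounded by $Ct^{-1/4}$. Lemmas \ref{lem:exist} and \ref{lem:tail} show that $\P_f$ is a probability measure if $\norm f_{\rm ul}<\infty$ or $f\in\Theta$. By Girsanov's theorem, $X$ is then a mild solution of \eqref{eq:spde} under $\P_f$. If $f$ is also locally Lipschitz, $\P_f$ is the law of the usual strong solution.

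\subsection{A Bayesian posterior for the reaction function}

Let $(\psi_\mu)$ be an orthonormal basis of $L^2(\Xi)$ of boundary-corrected Daubechies wavelets \cite[Section 4.3.5]{GN}. Their regularity $\bar\beta\ge2$ can be chosen as large as desired, and we always assume $0<\beta<\bar\beta$. The level of $\psi_\mu$ is $|\mu|$, and level $0$ contains the scaling functions. Let $P_M$ be the orthogonal projection onto $V_M:=\operatorname{span}(\psi_\mu:|\mu|\le M)$. With $h_\mu:=\ip h{\psi_\mu}$, define
\[
\norm h_{H^s}^2:=\sum_\mu2^{2s|\mu|}h_\mu^2,\quad
\norm h_{\beta,2}^2:=\sup_j2^{2j\beta}\sum_{|\mu|=j}h_\mu^2,\quad
\norm h_{\beta,\infty}:=\sup_\mu2^{|\mu|(\beta+1/2)}|h_\mu| .
\]
The norm $\norm\cdot_{\beta,\infty}$ is dominated by that of $C^\beta(\Xi)$. The norm $\norm\cdot_{\beta,2}$ is dominated by those of both $C^\beta(\Xi)$ and $H^\beta(\Xi)$. For $q\in\{2,\infty\}$ and $B>0$ let $\Theta^\beta_q(B):=\{f\in\Theta:\norm f_{\beta,q}\le B\}$. This restricts $f$ only on $\Xi$.

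A prior $\Pi$ on $L^2(\Xi)$ has the posterior $\mathrm d\Pi(f\,|\,X)\propto e^{\ell(f)}\D\Pi(f)$. This is the right object even if $f_0$ does not vanish outside $\Xi$. Indeed, $\ell(f)=\ell(f1_\Xi)+\ell(f1_{\Xi^c})$, so it is the marginal posterior of $f|_\Xi$ under any prior that makes $f|_\Xi\sim\Pi$ and $f|_{\Xi^c}$ independent. The Gaussian prior of \cite{AG} is the law of
\begin{equation}\label{eq:prior}
f=\sum_{|\mu|\le M}2^{-\beta_0|\mu|}Z_\mu\psi_\mu,\qquad Z_\mu\ \text{i.i.d. }N(0,1).
\end{equation}
Its posterior is Gaussian, and we denote the posterior mean by $\hat f$.

\subsection{Concentration and spatial ergodicity}

For $N\ge1$ let $\mathcal C(K,N)$ be the set of functions $f=u+w$ with $\norm u_{\rm ul}\le K$ and with $w$ Lipschitz, $w'\le K$ and $|w|+|w'|\le N$. In particular, $\mathcal C(K,1)$ contains every measurable function bounded by $K$.

\begin{theorem}[Sub-Gaussian concentration]\label{thm:conc}
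Let $1\le\kappa<3/2$. There is $C=C(K,T,\kappa)$ such that for all $f\in\mathcal C(K,N)$, $\lambda\ge1$, $X_0\in C(\Lambda)$, $g\in L^1(\R)$ and $a\in\R$,
\[
\E_f\exp\big(a(\A(g)-\E_f\A(g))\big)\le\exp\big(e^{C\sqrt N}a^2\norm g_{-\kappa}^2/\lambda\big).
\]
In particular, if $\norm f_{\rm ul}\le K$, then for some $c=c(K,T)>0$,
\[
\P_f\big(|\A(g)-\E_f\A(g)|\ge\lambda^{-1/2}x\big)\le2\exp\big(-cx^2/\norm g_{L^1(\R)}^2\big),\qquad x\ge0 .
\]
\end{theorem}
\begin{proof} See Section \ref{sec:conc}. \end{proof}

The second inequality is Theorem 2.3(a) of \cite{AG} with $\norm f_{C^3}$ replaced by $\norm f_{\rm ul}$. The range $\kappa>1$ gives H\"older control of $L_\lambda$, and the exponent $\sqrt N$ is small enough to allow truncation of polynomials. This leads to the next result.

\begin{theorem}[Occupation density]\label{thm:occ}
Grant Assumption \ref{ass}. Almost surely there is a continuous function $L_\lambda$ satisfying \eqref{eq:occ} for all Borel $g\ge0$. Put $p_{f,\lambda}:=\E_fL_\lambda$. There are $c,C,\lambda_0>0$, depending only on $K,m,T,\Xi$, such that for all $f\in\Theta$:
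\begin{enumerate}[(a)]
\item $\norm{p_{f,\lambda}}_{\rm Lip}\le C$, and $p_{f,\lambda}\ge c$ on $\Xi$ for $\lambda\ge\lambda_0$.
\item $\E_f\norm{L_\lambda-p_{f,\lambda}}^2_{C^{1/4}(\Xi)}\le C\lambda^{-1}\exp\big(C(\log\lambda)^{m/(m+3)}\big)$.
\item If $X_0(y)=\chi(y/\lambda)$ with $\chi\in C(\bar\Lambda)$, then $p_{f,\lambda}$ converges uniformly on $\Xi$ to a limit $p_f$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app:prob}. \end{proof}

For the functions considered in \cite{AG}, $p_f$ is the limiting density found there, see \eqref{eq:limit}.

\subsection{Posterior contraction}\label{sec:contr}

Define
\[
\eps_{\lambda,2}:=\lambda^{-\beta/(2\beta+1)},\qquad \eps_{\lambda,\infty}:=(\log\lambda/\lambda)^{\beta/(2\beta+1)} .
\]

\begin{theorem}[Posterior contraction]\label{thm:contr}
Grant Assumption \ref{ass}, and let $\beta,B>0$ and $q\in\{2,\infty\}$. Take the prior \eqref{eq:prior} with $0\le\beta_0\le\beta+1/2$ and $2^{-M\beta}\sim\eps_{\lambda,q}$. Then for every $K_\lambda\to\infty$,
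\begin{equation}\label{eq:contr}
\sup_{f_0\in\Theta^\beta_q(B)}\E_{f_0}\,\Pi\big(\norm{f-f_0}_q\ge K_\lambda\eps_{\lambda,q}\,\big|\,X\big)\to0,\qquad\lambda\to\infty .
\end{equation}
Moreover, $\norm{\hat f-f_0}_q=O_{\P_{f_0}}(\eps_{\lambda,q})$ uniformly over $\Theta^\beta_q(B)$.
\end{theorem}

\begin{proposition}[Lower bounds]\label{prop:lower}
Grant Assumption \ref{ass} and let $q\in\{2,\infty\}$. Suppose that some $w$ as in part (b) of the assumption has $\norm w_{\beta,q}<B$; for $m=1$ one can take $w=0$. Then for some $c>0$, with the infimum taken over all estimators,
\[
\liminf_{\lambda\to\infty}\ \inf_{\tilde f}\sup_{f\in\Theta^\beta_q(B)}\P_f\big(\norm{\tilde f-f}_q\ge c\,\eps_{\lambda,q}\big)>0 .
\]
\end{proposition}

Both statements are proved in Section \ref{sec:stat}. For unknown $\beta$ and $\lambda\ge3$ we use two hierarchical priors. Their posteriors are explicit finite mixtures of Gaussians.
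\begin{itemize}
\item Under $\Pi^{(2)}$, draw $M\in\{1,\dots,\lceil\log_2\lambda\rceil\}$ with probability proportional to $\exp(-2^M)$. Then draw $f$ from \eqref{eq:prior} with $\beta_0=(\log_2\lambda)/(2M)$.
\item Under $\Pi^{(\infty)}$, let $f=\sum_{\mu\in\cS}Z_\mu\psi_\mu$. The random set $\cS$ contains all $\mu$ with $|\mu|\le j_0:=\lceil\log\log\lambda\rceil$. It contains each $\mu$ with $j_0<|\mu|\le\lceil\log_2\lambda\rceil$ independently with probability $1/(1+\lambda^3)$.
\end{itemize}
The second is a spike-and-slab prior of the kind analysed in Gaussian white noise by \cite{HRS,Ray} and in regression by \cite{YRR}.

\begin{theorem}[Adaptation]\label{thm:adapt}
Grant Assumption \ref{ass} and let $q\in\{2,\infty\}$. The prior $\Pi^{(q)}$ satisfies \eqref{eq:contr} for all $0<\beta<\bar\beta$ and all $B>0$.
\end{theorem}
\begin{proof} See Appendix \ref{app:stat}. \end{proof}

\subsection{A nonparametric Bernstein--von Mises theorem}\label{sec:bvm}

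We use the weak-norm formulation of Castillo and Nickl \cite{CN}. Let $\mathbb W$ be the centred Gaussian process on $L^2(\Xi)$ with covariance $\E\,\mathbb W(\gamma)\mathbb W(\bar\gamma)=\int_\Xi\gamma\bar\gamma/p_{f_0}$. This is the inverse Fisher information identified in \cite{AG}.

\begin{theorem}[Bernstein--von Mises]\label{thm:bvm}
Grant Assumption \ref{ass} with $X_0(y)=\chi(y/\lambda)$ and $\chi\in C(\bar\Lambda)$. Let $f_0\in\Theta$ and $\rho>1/2$. Take the prior \eqref{eq:prior} with any fixed $\beta_0\ge0$ and any $M=M_\lambda\to\infty$.
\begin{enumerate}[(a)]
\item For every $\gamma\in L^2(\Xi)$, the posterior law of $\sqrt\lambda\ip{f-\hat f}\gamma$ converges to the law of $\mathbb W(\gamma)$ in total variation, in $\P_{f_0}$-probability.
\item The posterior law of $\sqrt\lambda(f-\hat f)$ converges to the law of $\mathbb W$ in the bounded Lipschitz metric of $H^{-\rho}(\Xi)$, in $\P_{f_0}$-probability.
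\item Suppose that, for some $\beta>0$, $\norm{f_0}_{\beta,2}<\infty$, $\beta_0\le\beta+1/2$ and $2^M\sim\lambda^{1/(2\beta+1)}$. Then $\sqrt\lambda(\hat f-f_0)\to\mathbb W$ in distribution in $H^{-\rho}(\Xi)$.
\end{enumerate}
The range of $\rho$ is optimal, since $\norm{\mathbb W}_{H^{-1/2}}=\infty$ almost surely.
\end{theorem}
\begin{proof} See Section \ref{sec:stat}. \end{proof}

\subsection{Discussion}

Part (c) uses the same cut-off as the $L^2$ contraction theorem, so one Gaussian posterior is both rate-optimal and efficient. The undersmoothed prior of \cite[Theorem 2.9]{AG} is covered by taking $\beta=\beta_0$. Through the rescaling $y\mapsto\lambda y$, all results also apply on a fixed domain with diffusivity $\lambda^{-2}$ and noise level $\lambda^{-1/2}$.

We do not claim that a single prior adapts exactly in both norms. We also do not know whether the factor $\lambda^{o(1)}$ in Theorem \ref{thm:occ}(b) is needed for unbounded $w$. It is absent when $\norm f_{\rm ul}\le K$, by Lemma \ref{lem:holder}, and it does not affect the statistical rates.

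\section{The Malliavin calculus and the proof of Theorem \ref{thm:conc}}\label{sec:conc}

Write $\E_s:=\E_f[\,\cdot\,|\,\mathcal F_s]$. Constants in this section depend only on $K$, $T$ and $\kappa$. We call $f=u+w\in\mathcal C(K,N)$ \emph{smooth} if $u,w\in C_b^\infty(\R)$.

\subsection*{Step 1: Bounding conditional expectations}

Fix $t$ and $y$. The process $r\mapsto X_r(y)$ is not a semimartingale, but $U_r:=(S_{t-r}X_r)(y)$, $0\le r\le t$, is one, and $U_t=X_t(y)$. Indeed, the mild formulation gives
\begin{equation}\label{eq:U}
\mathrm dU_r=b_r\D r+\sigma_r\D \mathsf B_r,\qquad b_r:=(S_{t-r}f(X_r))(y),\quad \sigma_r^2:=G_{2(t-r)}(y,y),
\end{equation}
with a scalar $(\mathcal F_r)$-Brownian motion $\mathsf B$. The remaining variance $v_r:=\int_r^t\sigma_s^2\D s$ is deterministic, and $v_r\sim(t-r)^{1/2}$.

\begin{lemma}\label{lem:smooth}
Let $0<\kappa<3$, $g\in C_b(\R)$ and $0\le s<t\le T$. Whenever $\P_f$ is a probability measure,
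\begin{equation}\label{eq:duhamel}
|\E_sg(X_t(y))|\le C\norm g_{-\kappa}\Big((t-s)^{-\kappa/4}+\int_s^t(t-r)^{-(\kappa+1)/4}\,\E_s|b_r|\D r\Big).
\end{equation}
If $f\in\mathcal C(K,N)$ is smooth, then
\begin{equation}\label{eq:smooth}
|\E_sg(X_t(y))|\le C\norm g_{-\kappa}(t-s)^{-\kappa/4}\big(1+N(t-s)^{3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $(\varphi_{v_r}*g)(U_r)$ on $[s,t']$ with $t'<t$. The time derivative cancels the second-order term, so the drift is $b_r(\varphi_{v_r}*g)'(U_r)$. For $n=0,1$ we have $|(\varphi_{v_r}*g)^{(n)}|\le C\norm g_{-\kappa}(t-r)^{-(\kappa+n)/4}$. Taking conditional expectations and letting $t'\uparrow t$ proves \eqref{eq:duhamel}.

For smooth $f$, the function $\vartheta(r):=N+\sup_z\operatorname{ess\,sup}\E_s|u(X_r(z))|$ is bounded, and $\E_s|b_r|\le\vartheta(r)$. Use \eqref{eq:duhamel} with $g=|u|$ and $\kappa=1/2$. By \eqref{eq:norms},
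\[
\vartheta(t)\le N+C(t-s)^{-1/8}+C\int_s^t(t-r)^{-3/8}\vartheta(r)\D r .
\]
The singular Gronwall lemma yields $\vartheta(r)\le C(N+(r-s)^{-1/8})$. Inserting this into \eqref{eq:duhamel} gives \eqref{eq:smooth}.
\end{proof}

\subsection*{Step 2: Integrating $f'$ along a path}

In this step $f\in\mathcal C(K,N)$ is smooth and $\zeta\colon[0,T]\to\Lambda$ is a deterministic continuous path. No constant depends on $\zeta$.

\begin{lemma}\label{lem:davie}
Let $\mathcal E_{\tau,t}:=\exp\int_\tau^tf'(X_r(\zeta_r))\D r$. For $0\le\tau\le s\le t\le T$,
\[
\E_\tau|\mathcal E_{\tau,t}-\mathcal E_{\tau,s}|\le e^{C\sqrt N}(t-s)^{5/8}.
\]
\end{lemma}

\begin{proof}
Put $I_{s,t}:=\int_s^tu'(X_r(\zeta_r))\D r$ and $\delta:=N^{-4/3}\le1$. Since $\norm{u'}_{-3/2}\le C$ by \eqref{eq:norms}, the bound \eqref{eq:smooth} gives
\begin{equation}\label{eq:germ}
|\E_sI_{s,t}|\le C(t-s)^{5/8}\qquad\text{if }t-s\le\delta .
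\end{equation}
Fix such $s<t$. Let $h:=t-s$, $s_i^n:=s+i2^{-n}h$ and $I^n:=\sum_{i<2^n}\E_{s^n_i}I_{s^n_i,s^n_{i+1}}$. The integrand of $I_{s,t}$ is adapted, bounded and continuous, so $I^n\to I_{s,t}$ in $L^1$. With $r_i$ the midpoint of $[s^n_i,s^n_{i+1}]$,
\[
I^{n+1}-I^n=\sum_{i<2^n}(\E_{r_i}-\E_{s^n_i})I_{r_i,s^n_{i+1}} .
\]
By \eqref{eq:germ}, this is a sum of $2^n$ martingale differences, each bounded by $C(2^{-n}h)^{5/8}$. The Azuma--Hoeffding bound gives
\[
\E_se^{a(I^{n+1}-I^n)}\le\exp(Ca^22^{-n/4}h^{5/4}),\qquad a\in\R .
\]
Apply H\"older's inequality with exponents proportional to $2^{n/8}$, then Fatou's lemma, and bound $I^0$ by \eqref{eq:germ}. This gives
\begin{equation}\label{eq:expI}
\E_se^{aI_{s,t}}\le\exp\big(C|a|h^{5/8}+Ca^2h^{5/4}\big),\qquad h\le\delta .
\end{equation}
The choice $a=\pm h^{-5/8}$ shows that $\E_sI_{s,t}^2\le Ch^{5/4}$.

Now split an arbitrary interval into pieces of length at most $\delta$, and note that $\delta^{-3/8}=\sqrt N$. Minkowski's inequality and successive conditioning in \eqref{eq:expI} give, for all $\tau\le s\le t$,
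\[
(\E_\tau I_{s,t}^2)^{1/2}\le C\sqrt N(t-s)^{5/8},\qquad
\E_\tau e^{2I_{\tau,t}}\le e^{C\delta^{5/8}(1+T/\delta)}\le e^{C\sqrt N}.
\]
Since $w'\le K$, we obtain $\E_\tau\mathcal E_{\tau,t}^2\le e^{C\sqrt N}$. Since $|w'|\le N$,
\[
|\mathcal E_{\tau,t}-\mathcal E_{\tau,s}|\le(\mathcal E_{\tau,t}+\mathcal E_{\tau,s})\big(|I_{s,t}|+N(t-s)\big).
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:product}
For $1\le\kappa<3/2$, $g\in C_b^1(\R)$ and $0\le\tau<t\le T$,
\[
\big|\E_\tau[g'(X_t(\zeta_t))\mathcal E_{\tau,t}]\big|\le e^{C\sqrt N}\norm g_{-\kappa}(t-\tau)^{-(\kappa+1)/4}.
\]
\end{lemma}

\begin{proof}
Let $\alpha:=(\kappa+1)/4<5/8$, $h_n:=2^{-n}(t-\tau)$, $t_n:=t-h_n$ and $Y:=g'(X_t(\zeta_t))$. By \eqref{eq:norms} and \eqref{eq:smooth}, $|\E_{t_n}Y|\le CN\norm g_{-\kappa}h_n^{-\alpha}$. Telescoping and conditioning give
\[
\E_\tau[Y\mathcal E_{\tau,t}]=\E_\tau Y+\sum_{n\ge1}\E_\tau\big[(\mathcal E_{\tau,t_n}-\mathcal E_{\tau,t_{n-1}})\,\E_{t_n}Y\big].
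\]
As $t_n-t_{n-1}=h_n$, Lemma \ref{lem:davie} bounds the $n$-th term by $e^{C\sqrt N}\norm g_{-\kappa}h_n^{5/8-\alpha}$. These bounds are summable.
\end{proof}

\subsection*{Step 3: The Clark--Ocone formula and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
First let $f$ be smooth and $g\in C^1_b(\R)$. Then $X$ is a strong solution and $X_t(y)\in\mathbb D^{1,2}$. For $\tau<t$ its Malliavin derivative satisfies
\[
\mathcal D_{\tau,z}X_t=G_{t-\tau}(\cdot,z)+\int_\tau^tS_{t-r}\big(f'(X_r)\mathcal D_{\tau,z}X_r\big)\D r,
\]
see \cite[Lemma B.1]{AG}. Let $\mathbf E_{\tau,z}$ denote integration over a reflected Brownian motion $\zeta$ in $\Lambda$ with generator $\Delta$, started from $z$ at time $\tau$ and independent of $X$. Iterating the last equation and using the symmetry of $G$ gives the Feynman--Kac formula
\[
\mathcal D_{\tau,z}\A(g)=\frac1\lambda\int_\tau^T\!\!\int_\Lambda g'(X_t(y))\mathcal D_{\tau,z}X_t(y)\D y\D t
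=\frac1\lambda\int_\tau^T\mathbf E_{\tau,z}\big[g'(X_t(\zeta_t))\mathcal E_{\tau,t}\big]\D t .
\]
By Fubini's theorem and Lemma \ref{lem:product}, $|\E_\tau\mathcal D_{\tau,z}\A(g)|\le\lambda^{-1}e^{C\sqrt N}\norm g_{-\kappa}$. The Clark--Ocone formula \cite[Proposition 6.3]{CKNP} states that
\[
\A(g)-\E_f\A(g)=\int_0^T\!\!\int_\Lambda\E_\tau[\mathcal D_{\tau,z}\A(g)]\,W(\mathrm dz,\mathrm d\tau).
\]
The right side is the terminal value of a continuous martingale with quadratic variation at most $T\lambda^{-1}e^{2C\sqrt N}\norm g^2_{-\kappa}$. This proves the bound on the Laplace transform.

For general $f\in\mathcal C(K,N)$, the mollifications $f_n$ are smooth elements of $\mathcal C(K,N)$. By Lemma \ref{lem:exist}, $\P_{f_n}\to\P_f$ in total variation for fixed $\lambda$. Since $\A(g)$ is bounded, the inequality passes to the limit.

The same argument extends \eqref{eq:smooth} with $s=0$ to $f$. Integrating it with $\kappa=1$ shows that $\E_f\A(|g|)\le CN\norm g_{L^1(\R)}$. Hence, for $g\in L^1(\R)$, we have $\A(\varphi_\epsilon*g)\to\A(g)$ in $L^1(\P_f)$ as $\epsilon\to0$. Since $\norm{\varphi_\epsilon*g}_{-\kappa}\le\norm g_{-\kappa}$, Fatou's lemma gives the first claim. The second is Chernoff's bound with $\kappa=N=1$.
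\end{proof}

\section{Proofs for Sections \ref{sec:contr} and \ref{sec:bvm}}\label{sec:stat}

We use standard facts about the wavelet basis \cite[Section 4.3.5]{GN}. Level $j$ has $\sim2^j$ elements. They are bounded by $C2^{j/2}$ and have supports of diameter at most $C2^{-j}$, and an interval of length $r$ meets at most $C(1+2^jr)$ of these supports. Consequently,
\begin{equation}\label{eq:wav}
\Big\lVert\sum_{|\mu|=j}h_\mu\psi_\mu\Big\rVert_\infty\lesssim2^{j/2}\max_{|\mu|=j}|h_\mu|\lesssim\norm h_\infty,\qquad
\norm{h-P_Mh}_q\lesssim2^{-M\beta}\norm h_{\beta,q}.
\end{equation}
The kernel $k_M$ of $P_M$ satisfies $|k_M(x,x')|\le C2^M1\{|x-x'|\le C2^{-M}\}$. For $0\le s\le1$, $H^s(\Xi)$ is the classical Sobolev space, on which Lipschitz functions are bounded multipliers.

Write $L:=L_\lambda$ and $p:=p_{f_0,\lambda}$. Fix $0<\eta<1/4$, with $\eta<\beta/(2\beta+1)$ whenever $\beta$ is given, and let
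\[
\Omega_\lambda:=\{\norm{L-p}_{C^{1/4}(\Xi)}\le\lambda^{-1/2+\eta}\}.
\]
By Theorem \ref{thm:occ}, $\P_{f_0}(\Omega_\lambda)\to1$ uniformly over $\Theta$. We work on $\Omega_\lambda$ with $\lambda$ large, so that $c\le L\le C$ on $\Xi$ and $\norm L_{C^{1/4}(\Xi)}\le C$. All $O_\P$ bounds are uniform over the class of $f_0$ under consideration.

For $h\in L^2(\Xi)$ let $W_\lambda(h):=\lambda^{-1/2}\int_0^T\ip{h(X_t)}{\mathrm dW_t}_{L^2(\Lambda)}$, where $W$ is the noise under $\P_{f_0}$. This martingale has quadratic variation $\ip{Lh}h$, so
\begin{equation}\label{eq:mart}
\E_{f_0}W_\lambda(h)^2\le C\norm h_2^2,\qquad
\P_{f_0}\big(|W_\lambda(h)|\ge x,\ \ip{Lh}h\le v\big)\le2e^{-x^2/(2v)} .
\end{equation}
The log-likelihood becomes
\begin{equation}\label{eq:lik}
\ell(h)=\sqrt\lambda\,W_\lambda(h)+\lambda\ip{Lf_0}h-\tfrac\lambda2\ip{Lh}h .
\end{equation}
Define
\[
D\psi_\mu:=\lambda^{-1}2^{2\beta_0|\mu|}\psi_\mu,\qquad
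\xi:=\sum_{|\mu|\le M}W_\lambda(\psi_\mu)\psi_\mu,\qquad
Q:=(P_ML+D)^{-1}P_M,
\]
where the inverse is taken on $V_M$. By \eqref{eq:lik}, the posterior of \eqref{eq:prior} is $N(\hat f,Q/\lambda)$ with $\hat f=Q(Lf_0)+\lambda^{-1/2}Q\xi$. Since $L\ge c$ and $D\ge0$, we have $\norm Q_{L^2\to L^2}\le C$.

\begin{proof}[Proof of Theorem \ref{thm:contr}]
We first show that $\norm Q_{L^\infty\to L^\infty}\le C$ when $q=\infty$. For $h\in V_M$,
\[
|P_M(Lh)(x)-L(x)h(x)|=\Big|\int_\Xi k_M(x,x')(L(x')-L(x))h(x')\D x'\Big|\lesssim2^{-M/4}\norm h_\infty .
\]
By \eqref{eq:wav}, $\norm{Dh}_\infty\lesssim\lambda^{-1}\sum_{j\le M}2^{j(2\beta+1)}\norm h_\infty\lesssim\norm h_\infty/\log\lambda$. Therefore
\[
\norm{(P_ML+D)h}_\infty\ge(c-o(1))\norm h_\infty .
\]
The claim follows because $P_M$ is uniformly bounded on $L^\infty(\Xi)$.

Now let $q\in\{2,\infty\}$. The bias $b:=Q(Lf_0)-f_0$ satisfies
\[
b=(P_Mf_0-f_0)+Q\big(L(f_0-P_Mf_0)-DP_Mf_0\big).
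\]
We have $\norm{DP_Mf_0}_q\lesssim\lambda^{-1}\sum_{j\le M}2^{j(\beta+1)}\lesssim2^{-M\beta}$, and hence
\begin{equation}\label{eq:bias}
\norm b_q\lesssim2^{-M\beta}\sim\eps_{\lambda,q}.
\end{equation}
By \eqref{eq:mart}, $\norm\xi_2=O_\P(2^{M/2})$. A union bound in \eqref{eq:mart}, together with \eqref{eq:wav}, gives $\norm\xi_\infty=O_\P(\sqrt{M2^M})$. In both cases $\lambda^{-1/2}\norm{Q\xi}_q=O_\P(\eps_{\lambda,q})$. This proves the rate for $\hat f$.

Under the posterior, each wavelet coefficient of $f-\hat f$ is centred Gaussian with variance at most $C/\lambda$. The same two estimates show that the posterior expectation of $\norm{f-\hat f}_q$ is at most $C\eps_{\lambda,q}$. Markov's inequality gives \eqref{eq:contr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
If $h$ is supported in $\Xi$ and $|h|\le1/2$, then $w+h\in\Theta$. By Theorem \ref{thm:occ}(a),
\[
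\mathrm{KL}(\P_{w+h}\Vert\P_w)=\frac\lambda2\int h^2p_{w+h,\lambda}\le C\lambda\norm h_2^2 .
\]
Let $2^{-M\beta}\sim\eps_{\lambda,q}$ and $h=a2^{-M(\beta+1/2)}\sum_{|\mu|=M}\omega_\mu\psi_\mu$, with $\omega_\mu\in\{0,1\}$ and $a>0$ small. Then $w+h\in\Theta_q^\beta(B)$.

For $q=2$, the Varshamov--Gilbert lemma provides $\exp(c2^M)$ such hypotheses, with divergences at most $Ca^22^M$. For $q=\infty$, single wavelets with disjoint supports provide $c2^M$ hypotheses, with divergences at most $Ca^2M$. In both cases the hypotheses, including $h=0$, are $ca\eps_{\lambda,q}$-separated in $L^q(\Xi)$. Fano's inequality \cite[Theorem 2.5]{T} applies for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
If the coefficients of a random element $Y$ satisfy $\sup_\mu\E Y_\mu^2\le C$, then
\begin{equation}\label{eq:tight}
\E\norm{Y-P_JY}_{H^{-\rho}}^2\lesssim2^{-J(2\rho-1)} .
\end{equation}
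For such elements, weak convergence in $H^{-\rho}(\Xi)$ thus follows from weak convergence of every finite set of coefficients.

\emph{Parts (a) and (b).} Fix $J$ and $h\in V_J$. For $M\ge J$ we have $Q(Lh+Dh)=h$. By Theorem \ref{thm:occ}(c),
\[
\norm{Q(p_{f_0}h)-h}_2\lesssim\norm{L-p_{f_0}}_\infty\norm h_2+\norm{Dh}_2\to0 .
\]
The functions $p_{f_0}h$ are dense in $L^2(\Xi)$, and $Q$ is uniformly bounded. Hence, uniformly on $\Omega_\lambda$,
\begin{equation}\label{eq:strong}
\norm{Q\gamma-\gamma/p_{f_0}}_2\to0\qquad\text{for every }\gamma\in L^2(\Xi).
\end{equation}
The posterior law of $\sqrt\lambda(f-\hat f)$ is $N(0,Q)$. So \eqref{eq:strong} gives (a), and with \eqref{eq:tight} it gives (b).

\emph{Part (c).} We may assume $\rho\le1$. Recall that $\sqrt\lambda(\hat f-f_0)=\sqrt\lambda\,b+Q\xi$. Let $\norm\gamma_{H^\rho}\le1$ and $h:=P_M(\gamma/p)$. By Theorem \ref{thm:occ}(a), $\norm{\gamma/p}_{H^\rho}\le C$. The definition of $b$ gives $P_M(Lb)=-D(b+f_0)$, so
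\[
\ip b\gamma=\ip b{\gamma-Lh-Dh}-\ip{f_0}{Dh}.
\]
The terms on the right satisfy
\begin{gather*}
\norm{\gamma-Lh}_2\lesssim2^{-M\rho}+\lambda^{-1/2+\eta},\qquad
\norm{Dh}_2\lesssim\lambda^{-1}2^{M(2\beta+1-\rho)}\lesssim2^{-M\rho},\\
|\ip{f_0}{Dh}|\lesssim\lambda^{-1}\sum_{j\le M}2^{j(\beta+1-\rho)}\lesssim2^{-M(\beta+\rho)}.
\end{gather*}
Together with \eqref{eq:bias}, this yields
\[
\sqrt\lambda\norm b_{H^{-\rho}}\lesssim2^{-M(\rho-1/2)}+\lambda^{\eta-\beta/(2\beta+1)}\to0 .
\]

Let $\bar Q$ be the deterministic operator obtained from $Q$ by replacing $L$ with $p$. It is also bounded and satisfies \eqref{eq:strong}. Since $Q-\bar Q=Q(p-L)\bar Q$,
\[
\norm{(Q-\bar Q)\xi}_2=O_\P(\lambda^{-1/2+\eta}2^{M/2})=o_\P(1).
\]
For $\gamma\in L^2(\Xi)$, \eqref{eq:mart} gives $\ip{\bar Q\xi}\gamma=W_\lambda(\bar Q\gamma)=W_\lambda(\gamma/p_{f_0})+o_\P(1)$. The quadratic variation of the last martingale tends to $\int_\Xi\gamma^2/p_{f_0}$ in probability. By the martingale central limit theorem, it converges in law to $\mathbb W(\gamma)$. The Cram\'er--Wold device and \eqref{eq:tight}, applied to $\bar Q\xi$, prove (c).

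Finally, $\E\norm{\mathbb W}_{H^{-1/2}}^2\gtrsim\sum_\mu2^{-|\mu|}=\infty$. By the Gaussian zero--one law and Fernique's theorem, this norm is infinite almost surely.
\end{proof}

\appendix

\section{Remaining proofs for the statistical results}\label{app:stat}

We keep the notation of Section \ref{sec:stat} and work on $\Omega_\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:adapt} for $q=2$]
The argument is a variant of the prior mass method of \cite{GGV}. Let $J:=\lceil\log_2\lambda/(2\beta+1)\rceil$ and $d:=2^J\sim\lambda\eps_{\lambda,2}^2$.

Given $M=J$, we have $\beta_0\le\beta+1/2$ and $2^{-\beta_0J}=\lambda^{-1/2}$. The conditional prior probability that all coefficients are at most $\lambda^{-1/2}$ in modulus is therefore at least
\[
\prod_{|\mu|\le J}c\,2^{-\beta_0(J-|\mu|)}\ge e^{-Cd}.
\]
The squared Cameron--Martin norm of $P_Jf_0$ is at most $B^2\sum_{j\le J}2^j\le Cd$. Shifting a symmetric set by $P_Jf_0$ thus costs at most a factor $e^{-Cd}$ \cite[Corollary 2.6.18]{GN}. Since also $\Pi^{(2)}(M=J)\ge e^{-d}$,
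\begin{equation}\label{eq:mass}
\Pi^{(2)}\big(M=J,\ \lambda\norm{f-f_0}_2^2\le Cd\big)\ge e^{-Cd}.
\end{equation}

Identify $f_0$ with $f_01_\Xi$ in the following formulas. By \eqref{eq:lik}, the posterior is proportional to $e^{\ell_0}\D\Pi^{(2)}$, where
\[
\ell_0(f):=\sqrt\lambda\,W_\lambda(f-f_0)-\tfrac\lambda2\ip{L(f-f_0)}{f-f_0}.
\]
For $k\ge0$ let $\nu_k$ be the norm of the linear functional $W_\lambda$ on the span of $V_{J+k}$ and $f_0$. By \eqref{eq:mart}, $\E_{f_0}\nu_k^2\le C2^kd$. For $f\in V_{J+k}$, Young's inequality gives
\[
-\nu_k^2-C\lambda\norm{f-f_0}_2^2\le\ell_0(f)\le C\nu_k^2-c\lambda\norm{f-f_0}_2^2 .
\]
The lower bound and \eqref{eq:mass} imply $\int e^{\ell_0}\D\Pi^{(2)}\ge\exp(-\nu_0^2-Cd)$.

Since $e^{\ell_0(f)}$ is a stochastic exponential, its expectation is at most one. Hence
\[
\E_{f_0}\int_{M>J+k}e^{\ell_0}\D\Pi^{(2)}\le\Pi^{(2)}(M>J+k)\le Ce^{-2^kd}.
\]
Splitting according to whether $\nu_0^2\le2^kd/4$, we find for every large fixed $k$ that
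\[
\E_{f_0}\Pi^{(2)}(M>J+k\,|\,X)\le C2^{-k}+Ce^{-2^kd/2}+\P_{f_0}(\Omega_\lambda^c).
\]
The set $\{M\le J+k,\ \norm{f-f_0}_2\ge K_\lambda\eps_{\lambda,2}\}$ has posterior mass at most $\exp(C\nu_k^2+Cd-cK_\lambda^2d)$, which tends to zero in probability. Let $\lambda\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt} for $q=\infty$]
As in \cite{HRS}, we show that the posterior selects all large coefficients and no high frequencies. Orthogonality is replaced by diagonal dominance.

Let $J:=\lceil\log_2\lambda\rceil$, $\delta:=\sqrt{\log\lambda/\lambda}$ and $\theta_\mu:=\ip{f_0}{\psi_\mu}$. For $|\mu|,|\nu|\le J$ set $A_{\mu\nu}:=\ip{L\psi_\mu}{\psi_\nu}+\lambda^{-1}1_{\mu=\nu}$. This matrix has at most $C\lambda$ rows, and its eigenvalues lie in $[c,C]$. Put $z:=A\theta+e$, where
\[
e_\mu:=\lambda^{-1/2}W_\lambda(\psi_\mu)-\lambda^{-1}\theta_\mu+\ip{L(f_0-P_Jf_0)}{\psi_\mu}.
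\]
By \eqref{eq:lik}, the posterior of the coefficients given $\cS$ is $N(\hat\theta^\cS,(\lambda A_\cS)^{-1})$. Here $A_\cS$ is the principal submatrix and $\hat\theta^\cS:=A_\cS^{-1}z_\cS$. The marginal likelihood of $\cS$ is $\det(\lambda A_\cS)^{-1/2}\exp(\lambda z_\cS^\top A_\cS^{-1}z_\cS/2)$. For $\mu\in\cS$ with $|\mu|>j_0$, the Schur complement formula gives
\begin{equation}\label{eq:odds}
\frac{\Pi^{(\infty)}(\cS\,|\,X)}{\Pi^{(\infty)}(\cS\setminus\{\mu\}\,|\,X)}
=\lambda^{-7/2}s^{-1/2}\exp\Big(\frac{\lambda s}2(\hat\theta^\cS_\mu)^2\Big),\qquad s:=\frac1{(A_\cS^{-1})_{\mu\mu}}\in[c,A_{\mu\mu}].
\end{equation}

\textbf{Step 1 (Diagonal dominance).} Let $h$ be $\alpha$-H\"older with constant $[h]_\alpha$, where $0<\alpha\le1$. For $\nu\ne\mu$, orthogonality allows us to subtract from $h$ its value at a point of the finer wavelet's support. This gives
\[
\sum_{|\nu|=j,\,\nu\ne\mu}|\ip{h\psi_\mu}{\psi_\nu}|\lesssim[h]_\alpha\,2^{-\alpha\max(j,|\mu|)}\,2^{(j-|\mu|)/2}.
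\]
Apply this to $p$ with $\alpha=1$ and to $L-p$ with $\alpha=1/4$. For $|\mu|\le J$ we obtain
\begin{equation}\label{eq:dom}
\sum_{\nu\ne\mu}|A_{\mu\nu}|\lesssim2^{-|\mu|}+\lambda^{-1/4+\eta},\qquad
|\ip{L(f_0-P_Jf_0)}{\psi_\mu}|\lesssim\lambda^{-3/4+\eta}=o(\delta).
\end{equation}
It follows that $\norm{A_\cS^{-1}}_{\ell^\infty\to\ell^\infty}\le C$ uniformly in $\cS$. To see this, split $A_\cS$ into blocks at a large fixed level. The high-level block is strictly diagonally dominant, so its inverse is bounded on $\ell^\infty$. Its Schur complement has fixed dimension and eigenvalues at least $c$. The off-diagonal blocks have bounded row sums. The block inversion formula then gives the bound.

On $\Omega_\lambda$ we have $A_{\mu\mu}=(1+o(1))\ip{p\psi_\mu}{\psi_\mu}$ uniformly in $\mu$. By \eqref{eq:mart} and a union bound, with probability tending to one,
\[
|e_\mu|\le(\sqrt3+o(1))A_{\mu\mu}^{1/2}\delta\qquad\text{for all }|\mu|\le J .
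\]
We assume this from now on.

Let $\omega_\cS:=\max\{|\theta_\mu|:|\mu|\le J,\ \mu\notin\cS\}$, with $\max\emptyset=0$. Extend $\hat\theta^\cS$ by zero. Then $(A(\hat\theta^\cS-\theta))_\mu=e_\mu$ for $\mu\in\cS$. The bound on $A_\cS^{-1}$ gives the first of the following estimates, and \eqref{eq:dom} then gives the second:
\begin{equation}\label{eq:coord}
\norm{\hat\theta^\cS-\theta}_{\ell^\infty}\le C(\delta+\omega_\cS),\qquad
\Big|\hat\theta^\cS_\mu-\theta_\mu-\frac{e_\mu}{A_{\mu\mu}}\Big|\le o(1)(\delta+\omega_\cS)\quad(\mu\in\cS,\ |\mu|>j_0).
\end{equation}
Both are uniform in $\cS$ and $\mu$.

\textbf{Step 2 (Large coefficients are selected).} Suppose that $\omega_\cS>C_1\delta$ for a large constant $C_1$. Let $\mu$ attain the maximum, and put $\cS':=\cS\cup\{\mu\}$. Then $\omega_{\cS'}\le\omega_\cS$, so \eqref{eq:coord} gives $|\hat\theta^{\cS'}_\mu|\ge C_1\delta/2$. By \eqref{eq:odds}, the posterior mass of $\cS'$ is at least $\lambda^2$ times that of $\cS$ if $C_1$ is large enough. Each $\cS'$ arises from at most $C\lambda$ sets $\cS$. Hence $\Pi^{(\infty)}(\omega_\cS>C_1\delta\,|\,X)\le C/\lambda$.

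\textbf{Step 3 (High frequencies are not selected).} Choose $M$ with $2^{-M\beta}\sim\eps_{\lambda,\infty}$ such that $A_{\mu\mu}^{1/2}|\theta_\mu|\le\delta/5$ for $M<|\mu|\le J$. For large $\lambda$ we have $j_0<M<J$. Suppose that $\omega_\cS\le C_1\delta$ and that $\cS$ contains some $\mu$ with $|\mu|>M$. By \eqref{eq:coord},
\[
s^{1/2}|\hat\theta^\cS_\mu|\le(\sqrt3+1/5+o(1))\delta\le2\delta .
\]
The ratio \eqref{eq:odds} is therefore at most $C\lambda^{-3/2}$. Counting as in Step 2, these sets have total posterior mass at most $C\lambda^{-1/2}$.

\textbf{Step 4 (Conclusion).} Given any remaining $\cS$, the function $f$ lies in $V_M$. Its coefficients have posterior means within $C\delta$ of $\theta_\mu$, and posterior variances at most $C/\lambda$. By \eqref{eq:wav}, the conditional posterior expectation of $\norm{f-f_0}_\infty$ is at most $C(2^{M/2}\delta+2^{-M\beta})\lesssim\eps_{\lambda,\infty}$. Markov's inequality gives \eqref{eq:contr}.
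\end{proof}

\section{Probabilistic results}\label{app:prob}

\subsection{Existence and tail bounds}

\begin{lemma}\label{lem:exist}
If $\norm f_{\rm ul}<\infty$, then $\P_f$ is a probability measure. If $f_n\to f$ in $L^2_{\rm loc}(\R)$ and $\sup_n\norm{f_n}_{\rm ul}<\infty$, then $\P_{f_n}\to\P_f$ in total variation for fixed $\lambda$.
\end{lemma}

\begin{proof}
Under $\P_0$ and given $\mathcal F_s$, the variable $X_r(y)$ is Gaussian with variance $\sim(r-s)^{1/2}$. By \eqref{eq:norms},
\[
\E_0\Big[\int_s^t\!\!\int_\Lambda f(X_r(y))^2\D y\D r\,\Big|\,\mathcal F_s\Big]\le C\lambda\norm f_{\rm ul}^2(t-s)^{3/4}.
\]
Khasminskii's lemma states that if $h\ge0$ is progressive and $\E[\int_s^th_r\D r\,|\,\mathcal F_s]\le1/2$ for all $s\in[s_0,t]$, then $\E[\exp\int_{s_0}^th_r\D r\,|\,\mathcal F_{s_0}]\le2$. Applying it on short intervals verifies Novikov's condition.

The Gaussian marginal densities also give $\E_0\A((f_n-f)^2)\to0$, so $\ell(f_n)\to\ell(f)$ in $\P_0$-probability. Scheff\'e's lemma proves the second claim.
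\end{proof}

For $f=u+w\in\Theta$ and $R\ge2K$, define the truncation
\[
f^R(x):=u(x)+w\big(\max(-R,\min(x,R))\big).
\]
Then $f^R\in\mathcal C(2K,CR^m)$. The tail exponent in the next lemma is that of \cite{MW}. We give a direct proof, which allows for the singular part $u$ and is uniform in $\lambda$.

\begin{lemma}\label{lem:tail}
Grant Assumption \ref{ass} and let $f\in\Theta$. Then $\P_f$ is a probability measure, and
\[
\sup_{t,y}\P_f(|X_t(y)|>R)\le C\exp(-cR^{(m+3)/2}),\qquad R\ge0,
\]
with $c,C$ depending only on $K,m,T$.
\end{lemma}

\begin{proof}
Fix $y\in\Lambda$ and $R\ge2K$. Put $a:=R^{m-1}/(mK)$ and $F(x):=f(x)+ax$. Integrating the upper bound on $w'$ gives $F(x)\operatorname{sign}(x)\le3K|x|$ for $|x|\ge R$. Let
\[
O^a_t:=\int_0^te^{-a(t-r)}S_{t-r}\D W_r,\qquad \Gamma_a:=\sup_{t\le T,\,z\in\Lambda}\frac{|O^a_t(z)|}{\cosh(z-y)} .
\]

\textbf{Step 1 (A barrier).} Suppose that $X$ solves \eqref{eq:spde} up to some time. Then $Y:=X-O^a$ is a weak solution of the Neumann problem $\partial_tY=\Delta Y-aY+F(X)$, whose forcing is square-integrable. The function
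\[
\Phi_t(z):=(R+\Gamma_a)e^{(6K+1)t}\cosh(z-y)
\]
satisfies $\partial_t\Phi=\partial_z^2\Phi+6K\Phi$ and $\Phi_0\ge Y_0$. Its outward derivative on $\partial\Lambda$ is non-negative.

Where $Y>\Phi$ we have $Y>R+|O^a|$. There $R<X\le2Y$, and so $-aY+F(X)\le6KY$. Testing the equation for $Y-\Phi$ with $(Y-\Phi)_+$ gives
\[
\frac{\mathrm d}{\mathrm dt}\norm{(Y-\Phi)_+}^2_{L^2(\Lambda)}\le12K\norm{(Y-\Phi)_+}^2_{L^2(\Lambda)} .
\]
Thus $Y\le\Phi$, and likewise $-Y\le\Phi$. Consequently
\begin{equation}\label{eq:barrier}
|X_t(z)|\le C(R+\Gamma_a)\cosh(z-y).
\end{equation}

\textbf{Step 2 (Existence).} Let $\tau_n:=\inf\{t:\sup_z|X_t(z)|\ge n\}$. Under $\P_{f^n}$, the bound \eqref{eq:barrier} holds for $t\le\tau_n$, and the law of $\Gamma_a$ does not depend on $n$. Hence $\E_0e^{\ell(f)}\ge\P_{f^n}(\tau_n>T)\to1$. So $\P_f$ is a probability measure, and under it \eqref{eq:barrier} holds on $[0,T]$.

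\textbf{Step 3 (Tails).} The cosine expansion gives $\E|O^0_t(z)-O^0_s(z')|^2\lesssim|t-s|^{1/2}+|z-z'|$ uniformly in $\lambda\ge1$. Dudley's bound on unit intervals, summed with the weights $1/\cosh$, gives $\E\Gamma_0\le C$. Moreover,
\[
O^a_t=O^0_t-a\int_0^te^{-a(t-r)}S_{t-r}O^0_r\D r,\qquad S_t\cosh(\cdot-y)\le e^t\cosh(\cdot-y),
\]
so $\Gamma_a\le(1+e^T)\Gamma_0$. Finally, $\operatorname{Var}O^a_t(z)=\int_0^te^{-2ar}G_{2r}(z,z)\D r\le Ca^{-1/2}$. The Borell--TIS inequality yields
\[
\P_f(\Gamma_a>C+R)\le\exp(-ca^{1/2}R^2)\le\exp(-cR^{(m+3)/2}).
\]
Combine this with \eqref{eq:barrier} at $z=y$ and adjust the constants.
\end{proof}

\subsection{The occupation density for $f\in\mathcal C(K,N)$}

Constants in this subsection depend only on $K$, $T$ and $\Xi$.

\begin{lemma}\label{lem:holder}
Let $f\in\mathcal C(K,N)$. Then a continuous occupation density $L_\lambda$ exists, $\norm{p_{f,\lambda}}_{\rm Lip}\le CN$, and
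\[
\E_f\exp\big(\lambda e^{-C\sqrt N}\norm{L_\lambda-p_{f,\lambda}}^2_{C^{1/4}(\Xi)}\big)\le2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:smooth} and Lemma \ref{lem:exist}, $|\E_f\A(g)|\le CN\norm g_{-2}$ for $g\in C_c^\infty(\R)$. Since $\norm g_{-2}+\norm{g'}_{-2}\lesssim\norm g_{L^1(\R)}$, duality shows that the mean occupation measure has a density $p_{f,\lambda}$ with $\norm{p_{f,\lambda}}_{\rm Lip}\le CN$.

Let $Y_\epsilon(x):=\A(\varphi_\epsilon(\cdot-x))-\E_f\A(\varphi_\epsilon(\cdot-x))$. Interpolating between the bounds on $\varphi_v$ and $\varphi_v'$ gives
\[
\norm{\varphi_\epsilon(\cdot-x)-\varphi_\epsilon(\cdot-x')}_{-7/5}\lesssim|x-x'|^{2/5}.
\]
By Theorem \ref{thm:conc}, both $Y_\epsilon(x)$ and $(Y_\epsilon(x)-Y_\epsilon(x'))/|x-x'|^{2/5}$ have $L^k(\P_f)$-norm at most $e^{C\sqrt N}\sqrt{k/\lambda}$. Let $I$ be a compact interval containing $\Xi$ in its interior. The embedding $W^{1/3,12}(I)\subset C^{1/4}(I)$ reads
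\[
\norm{h}_{C^{1/4}(I)}^{12}\lesssim\int_I|h|^{12}+\int_I\int_I\frac{|h(x)-h(x')|^{12}}{|x-x'|^5}\D x\D x' .
\]
By Minkowski's inequality, $\norm{Y_\epsilon}_{C^{1/4}(I)}$ obeys the same $L^k$ bound for all $k\ge12$. This gives the claimed exponential moment for $Y_\epsilon$, uniformly in $\epsilon$.

As $\epsilon\to0$, $Y_\epsilon$ converges in the sense of distributions to the centred occupation measure. By Fatou's lemma and the Arzel\`a--Ascoli theorem, this measure almost surely has a density on the interior of $I$, with H\"older norm at most $\liminf_n\norm{Y_{1/n}}_{C^{1/4}(I)}$. Fatou's lemma also transfers the exponential moment. Since $I$ can be arbitrarily large, the density is continuous on $\R$.
\end{proof}

\begin{lemma}\label{lem:low}
If $f\in\mathcal C(K,N)$ and $\sup_y|X_0(y)|\le K$, then $p_{f,\lambda}\ge e^{-C\sqrt N}$ on $\Xi$.
\end{lemma}

\begin{proof}
First let $f$ be smooth. Fix $y$ and $t\in[t_0/2,t_0]$, where $t_0:=c/N$ with $c$ small. We remove the drift from the scalar equation \eqref{eq:U} only. By Jensen's inequality,
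\[
\Upsilon:=\int_0^t\frac{b_r^2}{\sigma_r^2}\D r\le CN^2t^{3/2}+Ct^{1/2}\int_0^t(S_{t-r}u^2(X_r))(y)\D r .
\]
The first term is at most $C\sqrt N$. Apply \eqref{eq:smooth} with $g=u^2$ and $\kappa=1$ to the second term. Its part over $[s,t]$ has $\mathcal F_s$-conditional expectation at most $C(t^{5/4}+Nt^2)\le Ct$. For small $c$, Khasminskii's lemma therefore gives $\E_fe^{15\Upsilon}\le e^{C\sqrt N}$.

Let $\varrho:=\exp(-\int_0^t(b_r/\sigma_r)\D\mathsf B_r-\Upsilon/2)$. By Cauchy--Schwarz, $\E_f\varrho^3\le(\E_fe^{15\Upsilon})^{1/2}$. Under $\varrho\,\P_f$, the variable $X_t(y)$ is Gaussian with mean in $[-K,K]$ and variance $\sim N^{-1/2}$. For $x\in\Xi$, $0<\epsilon\le1$ and $I:=[x-\epsilon,x+\epsilon]$, H\"older's inequality gives
\[
\epsilon\,e^{-C\sqrt N}\le\E_f[\varrho\,1_I(X_t(y))]\le e^{C\sqrt N}\,\P_f(X_t(y)\in I)^{2/3}.
\]
Integrating over $y$ and $t\in[t_0/2,t_0]$ yields $\int_Ip_{f,\lambda}\ge e^{-C_1\sqrt N}\epsilon^{3/2}$. By Lemma \ref{lem:exist} this extends to all $f\in\mathcal C(K,N)$.

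Lemma \ref{lem:holder} gives $\int_Ip_{f,\lambda}\le2\epsilon\,p_{f,\lambda}(x)+C_2N\epsilon^2$ with $C_2\ge1$. The choice $\epsilon^{1/2}=e^{-C_1\sqrt N}/(2C_2N)$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:occ}}

\begin{proof}
The density $L_\lambda$ exists under $\P_0$ by Lemma \ref{lem:holder}, and hence under $\P_f$. We compare $\P_f$ with $\P_{f^R}$. Concentration under the latter costs a factor $\exp(CR^{m/2})$, which the tails in Lemma \ref{lem:tail} outweigh.

\textbf{Step 1 (Entropy transfer).} For $\tilde f\in\mathcal C(2K,N)$ we have $\mathrm{KL}(\P_f\Vert\P_{\tilde f})=\frac\lambda2\E_f\A((f-\tilde f)^2)$ whenever the right side is finite. Combine Lemma \ref{lem:holder} with the entropy inequality $\E_fY\le\mathrm{KL}(\P_f\Vert\P_{\tilde f})+\log\E_{\tilde f}e^Y$. This gives
\begin{equation}\label{eq:entropy}
\E_f\norm{L_\lambda-p_{\tilde f,\lambda}}_{C^{1/4}(\Xi)}^2\le e^{C\sqrt N}\big(\lambda^{-1}+\E_f\A((f-\tilde f)^2)\big).
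\end{equation}
Take $\tilde f=f^R$. Since $|f-f^R|(x)\le C|x|^m1_{|x|>R}$, Jensen's inequality and Lemma \ref{lem:tail} yield
\begin{equation}\label{eq:trunc}
\norm{p_{f,\lambda}-p_{f^R,\lambda}}^2_{C^{1/4}(\Xi)}\le\E_f\norm{L_\lambda-p_{f^R,\lambda}}_{C^{1/4}(\Xi)}^2\le e^{CR^{m/2}}\big(\lambda^{-1}+e^{-cR^{(m+3)/2}}\big).
\end{equation}
The choice $R=\max(2K,(c^{-1}\log\lambda)^{2/(m+3)})$ and the triangle inequality prove (b).

\textbf{Step 2 (Bounds on the mean).} By Lemma \ref{lem:low} and \eqref{eq:trunc}, on $\Xi$,
\[
p_{f,\lambda}\ge e^{-CR^{m/2}}-e^{CR^{m/2}}\big(\lambda^{-1/2}+e^{-cR^{(m+3)/2}}\big).
\]
Fixing first $R$ and then $\lambda_0$ large gives the lower bound in (a).

Next, use \eqref{eq:trunc} on the interval $[-K,K]$ with $R=2K$. It shows that $p_{f,\lambda}\le C$ there. With Lemma \ref{lem:tail}, this gives $\E_f\A(|f|)\le C$. Integrate \eqref{eq:duhamel}, with $s=0$ and $\kappa=2$, over $t$ and $y$. Since $S_{t-r}$ is a contraction on $L^1(\Lambda)$,
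\[
|\E_f\A(g)|\le C\norm g_{-2}\big(1+\E_f\A(|f|)\big)\le C\norm g_{-2}.
\]
As in Lemma \ref{lem:holder}, it follows that $\norm{p_{f,\lambda}}_{\rm Lip}\le C$.

\textbf{Step 3 (The limit for bounded Lipschitz functions).} Let $\tilde f$ be bounded and Lipschitz. We compare with the equation on the whole line, as in \cite[Appendix B.3]{AG}. For $\bar y$ in the interior of $\bar\Lambda$, let $Z^{\bar y}$ solve \eqref{eq:spde} on $\R$ with reaction function $\tilde f$ and constant initial value $\chi(\bar y)$. Translate $\lambda\bar y$ to the origin, drive $X$ and $Z^{\bar y}$ by the same noise, and extend $X$ by zero outside $\Lambda$.

As $\lambda\to\infty$, $X_0\to\chi(\bar y)$ pointwise and boundedly. By the method of images, for each $z$ the kernel $G_t(z,\cdot)$ converges to $\varphi_{2t}(z-\cdot)$ in $L^1(\R)$ for each $t$, and in $L^2([0,T]\times\R)$. Along any sequence $\lambda\to\infty$, define the bounded function $e_t(z):=\limsup\E|X_t(z)-Z_t^{\bar y}(z)|$. The mild equations and Fatou's lemma give
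\[
e_t\le\norm{\tilde f}_{\rm Lip}\int_0^t\varphi_{2(t-r)}*e_r\D r .
\]
Hence $e=0$ by Gronwall's lemma. For $g\in C_b(\R)$, dominated convergence now gives
\begin{equation}\label{eq:limit}
\int_\R g\,p_{\tilde f,\lambda}\to\int_0^T\!\!\int_{\bar\Lambda}\E\,g(Z_t^{\bar y}(0))\D\bar y\D t .
\end{equation}
The functions $p_{\tilde f,\lambda}$ are uniformly Lipschitz, so they converge uniformly on $\Xi$.

\textbf{Step 4 (The limit in general).} Let $f\in\Theta$ and $\epsilon>0$. Fix $R$ so large that the right side of \eqref{eq:entropy} with $\tilde f=f^R$ has limit superior below $\epsilon^2/4$. The mollifications $f_n$ of $f^R$ lie in the same class $\mathcal C(2K,CR^m)$. They converge to $f^R$ in $L^2_{\rm loc}(\R)$ and are uniformly bounded outside $[-K-1,K+1]$.

The densities $p_{f,\lambda}$ are uniformly bounded and uniformly tight, so $\sup_\lambda\E_f\A((f^R-f_n)^2)\to0$. For large $n$, \eqref{eq:entropy} therefore gives $\limsup_\lambda\norm{p_{f,\lambda}-p_{f_n,\lambda}}_\infty\le\epsilon$. By Step 3, $p_{f,\lambda}$ is Cauchy in $C(\Xi)$ as $\lambda\to\infty$. This proves (c).
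\end{proof}

\end{document}
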